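\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
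\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\txi}{\wt{\bm{\xi}}}
\newcommand{\tl}{\wt{\lambda}}
\newcommand{\ts}{\wt{\sigma}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\Uin}{\Upsilon_{\mathrm{in}}}
\newcommand{\Uout}{\Upsilon_{\mathrm{out}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}

\title{Principal components of spiked separable\\ covariance matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\wt\cQ_1=\wt A^{1/2}X\wt BX^*\wt A^{1/2}$, where $\wt A$ and $\wt B$ each carry finitely many spikes. Ding and Yang determined the outlier eigenvalues and eigenvectors of this matrix, with rates that remain valid at the BBP transition and for colliding outliers. We give a short proof of their theorems at full strength, including the sticking and delocalization estimates for non-outliers. The starting point is the same local law for the model without spikes.

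The eigenvalues are located by an inertia count. For the eigenvectors, we bound each overlap from above and compute only one quantity asymptotically: the total overlap of a spike with all the outliers. The overlap with an arbitrary set of outliers follows by subtraction. No contour has to pass between two eigenvalues, so no separation hypothesis has to be introduced and later removed. Two error terms in the original statements turn out to be unnecessary.
\end{abstract}

{\small\noindent\emph{MSC.} Primary 15B52, 60B20; secondary 62H25.\\
\emph{Keywords.} Separable covariance, outliers, BBP transition, inertia, Pleijel's formula.}

\section{Introduction}

Data indexed by location and time are often modelled by letting the covariance factor into a spatial part $\wt A$ and a temporal part $\wt B$. The $p\times n$ data matrix is then $\wt A^{1/2}X\wt B^{1/2}$, where $X$ has independent entries. Principal component analysis asks what the top of the spectrum of
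\[
\wt\cQ_1=\wt A^{1/2}X\wt BX^*\wt A^{1/2}
\]
reveals about the few large eigenvalues, or \emph{spikes}, of $\wt A$ and $\wt B$.

The case $\wt B=I$ contains Johnstone's spiked model \cite{J}. A spike produces an outlier once it exceeds a threshold \cite{BBP}, and the outlier eigenvector then has an asymptotically deterministic overlap with the spike direction \cite{BGN,Paul}. Estimates that hold uniformly through this BBP transition were derived from isotropic local laws by Knowles and Yin \cite{KY13} for deformed Wigner matrices, and by Bloemendal, Knowles, Yau and Yin \cite{BKYY} for covariance matrices. Ding and Yang \cite{DY} extended the theory to spikes in both $\wt A$ and $\wt B$, using the local law of Yang \cite{Yang}. Recently Wang and Qin \cite{WQ} removed a third moment condition from the optimal local law and found the limiting distribution of supercritical outliers.

The main results of \cite{DY} are its Theorems 3.6 and 3.10, on outlier eigenvalues and eigenvectors. Its Theorems 3.7 and 3.14 treat the non-outliers. The proofs follow \cite{KY13,BKYY}. Eigenvalues are counted for a special configuration of spikes, which is then deformed into the given one. The projection onto a set $S$ of outliers is computed along a contour that separates $S$ from the rest of the spectrum. Such a contour is available only if $S$ is far enough from the other outliers and from the bulk, and each of these two extra hypotheses is then removed by its own case analysis.

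In this paper we prove all four theorems by a more direct argument. Its main observation is the following. Let $\cO$ be the set of all outlier indices, let $\cP_S$ be the spectral projection for $S\subset\cO$, and let $\bw$ be a combination of the spike directions belonging to $S$. Then
\begin{equation}\label{idea}
\ip{\bw}{\cP_S\bw}=\ip{\bw}{\cP_\cO\bw}-\sum_{l\in\cO\setminus S}|\ip{\bw}{\txi_l}|^2 ,
\end{equation}
where $\txi_l$ are the eigenvectors. The projection $\cP_\cO$ does not involve $S$. The sum is an error term, so an upper bound on individual overlaps is enough to control it, and that bound is the one already needed for delocalization. Our contributions are as follows.
\begin{itemize}
\item Both eigenvector theorems are deduced from one upper bound, \eqref{window}, and one sum rule, Proposition \ref{prop_sum}. Degenerate and nearly critical spikes need no separate treatment.
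\item Both eigenvalue theorems are deduced from one counting inequality, Lemma \ref{lem_count}. Rouch\'e's theorem, the deformation of the spikes and the auxiliary randomization in the proof of sticking are not needed.
\item One error term is removed from the sticking estimate and one from the outlier eigenvector estimate; see Remarks \ref{rem_val} and \ref{rem_vec}.
\end{itemize}
No lemma of \cite{DY} is used. We quote three results, none of which involves spikes: the square root behavior of the limiting law, Yang's local law, and a standard bound on $\|X\|$. The origins of the individual techniques are given in Section \ref{sec_strategy}.

Section \ref{sec_model} defines the model and Section \ref{sec_main} states the theorems. Section \ref{sec_tools} collects the tools. The eigenvalues are treated in Section \ref{sec_val}, and the eigenvectors in Sections \ref{sec_out} and \ref{sec_non}.

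\section{Definition of spiked separable covariance matrices}\label{sec_model}

\subsection{The model}

Let $X=(x_{i\mu})$ be a $p\times n$ matrix with independent real entries. Let
\[
A=\sum_{i=1}^p\sigma_i^a\,\bv_i^a(\bv_i^a)^*,\qquad B=\sum_{\mu=1}^n\sigma_\mu^b\,\bv_\mu^b(\bv_\mu^b)^*
\]
be spectral decompositions of two deterministic, real, non-negative definite matrices, with empirical spectral distributions $\pi_A$ and $\pi_B$. Fix integers $r,s\ge0$. We obtain $\wt A$ and $\wt B$ by keeping the eigenvectors and replacing $r+s$ of the eigenvalues with the spikes
\[
\ts_i^a=\sigma_i^a(1+d_i^a)\quad(i\le r),\qquad \ts_\mu^b=\sigma_\mu^b(1+d_\mu^b)\quad(\mu\le s).
\]
The eigenvalues of $\cQ_1:=A^{1/2}XBX^*A^{1/2}$ are $\lambda_1\ge\dots\ge\lambda_p$. Those of $\wt\cQ_1$ are $\tl_1\ge\dots\ge\tl_p$, with orthonormal eigenvectors $\txi_1,\dots,\txi_p$. Everything except $r$ and $s$ may depend on $n$.

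\begin{assumption}\label{ass1}
There are constants $\tau,c_\phi\in(0,1)$ and a deterministic $\phi_n\in[n^{-1/2},n^{-c_\phi}]$ such that $\tau\le p/n\le\tau^{-1}$ and, for all $i,\mu$,
\[
|\E x_{i\mu}|\le n^{-2-\tau},\qquad |\E x_{i\mu}^2-n^{-1}|\le n^{-2-\tau},\qquad \E x_{i\mu}^4\le\tau^{-1}n^{-2},\qquad |x_{i\mu}|\le\phi_n .
\]
The norms of $A,B,\wt A,\wt B$ and the numbers $d_i^a,d_\mu^b$ are at most $\tau^{-1}$. Both $\pi_A([0,\tau])$ and $\pi_B([0,\tau])$ are at most $1-\tau$.
\end{assumption}

We set $\chi:=0$ if $\E x_{i\mu}^3=0$ for all $i,\mu$, or if one of $A,B$ is diagonal. Otherwise we set $\chi:=1$.

\subsection{Resolvents and limiting laws}

For $z$ in the upper half plane $\C_+$, let $(m_{1c},m_{2c})\in\C_+^2$ be the unique solution of
\[
m_{1c}=\frac pn\int\frac{x\,\pi_A(\dd x)}{-z(1+xm_{2c})},\qquad m_{2c}=\int\frac{x\,\pi_B(\dd x)}{-z(1+xm_{1c})} .
\]
The deterministic approximation of $m(z):=p^{-1}\tr(\cQ_1-z)^{-1}$ is
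\[
m_c(z):=\int\frac{\pi_A(\dd x)}{-z(1+xm_{2c}(z))}.
\]
The functions $m_{1c},m_{2c},m_c$ are Stieltjes transforms of measures on $[0,\infty)$ of bounded mass, whose supports have a common right endpoint $\lambda_+$ of order one; see \cite{CH} and \cite[Section 2.2]{Yang}. In particular they are negative on $[\lambda_+,\infty)$ and increase strictly to $0$ there. The next assumption says that $A$ and $B$ have no spikes of their own.

\begin{assumption}\label{ass2}
For all $i$ and $\mu$, we have $1+\sigma_i^am_{2c}(\lambda_+)\ge\tau$ and $1+\sigma_\mu^bm_{1c}(\lambda_+)\ge\tau$.
\end{assumption}

\section{Main results}\label{sec_main}

As in \cite[Assumption 3.2]{DY}, the spikes lie above the BBP threshold, possibly very close to it.

\begin{assumption}\label{ass3}
We have $\ts_i^a>-1/m_{2c}(\lambda_+)$ for $i\le r$, and $\ts_\mu^b>-1/m_{1c}(\lambda_+)$ for $\mu\le s$.
\end{assumption}

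Assumptions \ref{ass1}, \ref{ass2} and \ref{ass3} are in force throughout. We use one notation for both kinds of spikes, and regard $\C^p$ and $\C^n$ as the two summands of $\C^{p+n}$.

\begin{definition}
Let $R:=r+s$ and $\cO:=\{1,\dots,R\}$. List the tuples
\[
(\ts_i^a,\sigma_i^a,d_i^a,\bv_i^a,m_{2c})\quad(i\le r),\qquad(\ts_\mu^b,\sigma_\mu^b,d_\mu^b,\bv_\mu^b,m_{1c})\quad(\mu\le s)
\]
as $(\ts_k,\sigma_k,d_k,\bu_k,\fm_k)$, $k\in\cO$, and define $\theta_k>\lambda_+$ by $\fm_k(\theta_k)=-1/\ts_k$. The list is ordered so that $\theta_1\ge\dots\ge\theta_R$. Put
\[
\Delta_k:=\Big(\ts_k+\frac1{\fm_k(\lambda_+)}\Big)^{1/2},\qquad\psi_k:=\phi_n+\frac{1}{n^{1/2}\Delta_k},\qquad\cO^+:=\{k\in\cO:\Delta_k^2\ge n^{-1/3}+\phi_n\},
\]
and $R^+:=|\cO^+|$. For $\bv\in\C^{p+n}$, write $v_k:=\ip{\bu_k}{\bv}$ and $\bv_\perp:=\bv-\sum_{k\in\cO}v_k\bu_k$.
\end{definition}

An event holds \emph{with high probability} if, for every $D>0$, its probability is at least $1-n^{-D}$ for large $n$. We write $\xi\prec\zeta$ if, for every $\e>0$, the bound $|\xi|\le n^\e\zeta$ holds with high probability, uniformly in all indices and deterministic vectors. The symbols $\lesssim$ and $\sim$ denote inequality and equality up to positive constant factors. Finally,
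\[
\kappa_j:=(j/n)^{2/3},\qquad\eta_j:=n^{-3/4}+n^{-5/6}j^{1/3}+n^{-1/2}\phi_n ,
\]
and $c_1>0$ is a sufficiently small constant, fixed in Lemma \ref{lem_rigid}.

\subsection{Eigenvalue statistics}

\begin{theorem}[Outlier locations]\label{thm_val}
For $k\in\cO^+$,
\[
|\tl_k-\theta_k|\prec n^{-1/2}\Delta_k+\phi_n\Delta_k^2 .
\]
For every fixed $\varpi$ and all $j\le\varpi$ with $j\notin\cO^+$, we have $|\tl_j-\lambda_+|\prec n^{-2/3}+\phi_n^2$.
\end{theorem}

\begin{theorem}[Sticking]\label{thm_stick}
Let $R\ge1$, and suppose that $\alpha_+:=\min_k\Delta_k^2\ge n^{c}\phi_n$ for a constant $c>0$. Then for $1\le j\le c_1n$,
\[
|\tl_{j+R^+}-\lambda_j|\prec\frac1{n\alpha_+}+\chi\eta_j .
\]
\end{theorem}

\begin{remark}\label{rem_val}
Theorem \ref{thm_val} is \cite[Theorem 3.6]{DY}. Theorem \ref{thm_stick} is \cite[Theorem 3.7]{DY} without the term $j^{-2/3}n^{-1/3}\phi_n^2$ that appears there when $\chi=1$.
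\end{remark}

\subsection{Eigenvector statistics}

For $k,l\in\cO$ let $\delta_{lk}:=|\ts_k+1/\fm_k(\theta_l)|$. This equals $|\ts_k-\ts_l|$ for two spikes of the same matrix. Given $S\subset\cO$, define
\[
\delta_k(S):=\min_{l\in\cO\setminus S}\delta_{kl}\quad(k\in S),\qquad\delta_k(S):=\min_{l\in S}\delta_{lk}\quad(k\in\cO\setminus S),
\]
with $\min\emptyset=\infty$, and
\[
\cP_S:=\sum_{k\in S}\txi_k\txi_k^*,\qquad\cZ_S:=\sum_{k\in S}\frac{\bu_k\bu_k^*}{\ts_k\theta_k\fm_k'(\theta_k)} .
\]
If $\bv\in\C^p$, then $v_k=0$ for every spike of $\wt B$, so only the spikes of $\wt A$ contribute to $\ip{\bv}{\cZ_S\bv}$.

\begin{theorem}[Outlier eigenvectors]\label{thm_out}
For every $S\subset\cO^+$ and every deterministic $\bv\in\C^p$,
\[
\big|\ip{\bv}{\cP_S\bv}-\ip{\bv}{\cZ_S\bv}\big|\prec\Uin+\Uout+\ip{\bv}{\cZ_S\bv}^{1/2}\,\Uout^{1/2},
\]
where
\begin{align*}
\Uin&:=\sum_{k\in S}|v_k|^2\Big(\psi_k+\frac{\psi_k^2\Delta_k^2}{\delta_k(S)^2}\Big),\\
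\Uout&:=\sum_{k\in\cO\setminus S}|v_k|^2\Big(\frac{\phi_n^2}{\delta_k(S)}+\frac{\psi_k^2\Delta_k^2}{\delta_k(S)^2}\Big)+\phi_n^2\|\bv_\perp\|^2 .
\end{align*}
\end{theorem}

\begin{theorem}[Non-outlier eigenvectors]\label{thm_non}
For $j\le c_1n$ with $j\notin\cO^+$, and every deterministic $\bv\in\C^p$,
\[
|\ip{\bv}{\txi_j}|^2\prec\big(n^{-1}+\phi_n^3+\chi n^{-1/2}\kappa_j\big)\Big(\|\bv_\perp\|^2+\sum_{k\in\cO}\frac{|v_k|^2}{\Delta_k^4+\phi_n^2+\kappa_j}\Big).
\]
\end{theorem}

\begin{remark}\label{rem_vec}
In \cite[Theorem 3.10]{DY} the factor $1/(\theta_k\fm_k'(\theta_k))$ is written as $(g'/g)(-1/\ts_k)$, where $g$ is the inverse function of $\fm_k$. The error sums there also run over the directions $\bv_i^a$, $i>r$, with weights of order $\phi_n^2+\chi n^{-1/2}\kappa_i$. The minimum defining $\delta_k(S)$ for $k\in S$ also runs over non-spiked indices, which can only enlarge the bound. Hence Theorem \ref{thm_out} implies that result, and shows that the terms $n^{-1/2}\kappa_i$ can always be dropped. Theorem \ref{thm_non} implies \cite[Theorem 3.14]{DY}, because $n^{-1/2}\kappa_j\le\eta_j\sqrt{\kappa_j}$ and a bounded shift of $j$ affects only constants. The statements for right singular vectors \cite[Theorems 3.17 and 3.18]{DY} follow by exchanging the two summands of $\C^{p+n}$ in the proofs.
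\end{remark}

\subsection{Strategy for the proof}\label{sec_strategy}

We use the local law at heights where its error is small compared with $\im m_c$. There it passes to the spiked model by a resolvent identity, and $|\ip{\bv}{\txi_j}|^2$ is bounded by $\im z$ times the imaginary part of the spiked resolvent. This is the delocalization argument of \cite[Section 6]{BKYY} and \cite[Section S.6]{DY}, where it is used for eigenvalues in the bulk or very near its edge. We apply it to all outliers, and it yields exactly the terms of Theorem \ref{thm_out} that contain $\delta_k(S)$.

By \eqref{idea}, it then remains to compute the mass that the spectral measure at $\bw$ puts to the right of $\lambda_+$. Noiry \cite{Noiry} used this measure to obtain limiting overlaps of separated outliers. To get the rate we use the inversion formula of Pleijel \cite{Pl}, which Erd\H os and Schr\"oder \cite{ES} combined with a local law for Wigner matrices. Its path stops short of the real axis, so no spectral gap is required.

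For the eigenvalues we keep the linearization and the $R\times R$ master matrix of \cite{DY}, but read off its inertia instead of its determinant. This is a form of the Birman--Schwinger principle. Huang \cite{Huang} and Shmalo \cite{Sh} count in this way for outliers separated from the bulk; see also the crossing argument in \cite{KY14}. To reach the critical scale we compare the resolvent at $E$ with the one at $E+\ii\eta$, as in \cite{KY13,BKYY,DY}. Sticking then follows from the pigeonhole principle.

\section{Basic tools}\label{sec_tools}

\subsection{Properties of limiting laws}

For $z=E+\ii\eta$ put $\kappa:=|E-\lambda_+|$, $E_+:=\max\{E,\lambda_+\}$ and
\[
t(E):=\sqrt{E_+-\lambda_+},\qquad t_k:=t(\theta_k),\qquad
h\equiv h(z):=\begin{cases}\sqrt{\kappa+\eta},&E\le\lambda_+,\\ \eta/\sqrt{\kappa+\eta},&E>\lambda_+.\end{cases}
\]
We work in $\Omega:=\{z:\lambda_+-c_0\le E\le C_0,\ 0<\eta\le1\}$. Note that $\eta\lesssim h\lesssim1$ there.

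\begin{lemma}[{\cite[Lemmas 2.6 and 3.4]{Yang}}]\label{lem_edge}
If the constant $c_0>0$ is small enough, then for any fixed $C_0$ the following hold on the closure of $\Omega$. We have $E\sim1$, $|1+\sigma_i^am_{2c}(z)|\sim1$ and $|1+\sigma_\mu^bm_{1c}(z)|\sim1$ for all $i,\mu$. For $f\in\{m_{1c},m_{2c},m_c\}$,
\[
|f(z)|\sim1,\qquad\im f(z)\sim h(z),\qquad|f(z)-f(\lambda_+)|\lesssim|z-\lambda_+|^{1/2}.
\]
\end{lemma}

Assumptions \ref{ass2} and \ref{ass3} give $1+d_k>(1-\tau)^{-1}$ and $\ts_k\gtrsim1$, so $d_k\sim\ts_k\sim1$. Also $\theta_k\lesssim1$, since $\tau\le|\fm_k(\theta_k)|\lesssim(\theta_k-\lambda_+)^{-1}$. We take $C_0\ge\theta_1+1$.

\begin{lemma}\label{lem_det}
Let $z\in\Omega$ and $k,l\in\cO$. There is a positive number $b_k(E)\sim1$ such that
\begin{equation}\label{det1}
1+\ts_k\fm_k(E_+)=b_k(E)\,(t(E)-t_k),\qquad\text{and}\qquad|\fm_k(z)-\fm_k(E_+)|\lesssim h .
\end{equation}
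Consequently,
\begin{equation}\label{det2}
\Delta_k^2\sim t_k,\qquad\delta_{lk}\sim|t_l-t_k|,\qquad|1+\ts_k\fm_k(z)|\sim|t(E)-t_k|+h .
\end{equation}
\end{lemma}

\begin{proof}
For $E>\lambda_+$ we have $\fm_k'(E)=\lim_{\eta\downarrow0}\eta^{-1}\im\fm_k(z)\sim t'(E)$. Integrating from $\theta_k$ to $E_+$ gives the identity in \eqref{det1}. The bound in \eqref{det1} is contained in Lemma \ref{lem_edge} if $E\le\lambda_+$. If $E>\lambda_+$, it follows by integrating $|\fm_k'(E+\ii y)|\le y^{-1}\im\fm_k(E+\ii y)\sim(\kappa+y)^{-1/2}$ over $0<y<\eta$. The first two estimates in \eqref{det2} are the identity at $E=\lambda_+$ and $E=\theta_l$. The third follows from \eqref{det1} and $|1+\ts_k\fm_k|\ge\ts_k\im\fm_k\sim h$.
\end{proof}

\subsection{Local law}

Let $Y:=A^{1/2}XB^{1/2}$. With the principal branch of $z^{1/2}$, define
\[
\cH:=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad G(z):=(z^{1/2}\cH-z)^{-1},\qquad
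\Pi(z):=-\frac1z\begin{pmatrix}1+m_{2c}A&0\\0&1+m_{1c}B\end{pmatrix}^{-1}.
\]
The upper left block of $G$ is $(\cQ_1-z)^{-1}$. Define $\wt\cH,\wt G,\wt\Pi$ by replacing $A,B$ with $\wt A,\wt B$, keeping the same $m_{1c}$ and $m_{2c}$. By Lemma \ref{lem_edge} and \eqref{det2},
\begin{equation}\label{Pinorm}
\|\wt\Pi(z)\bw\|^2\sim\|\bw_\perp\|^2+\sum_{k\in\cO}\frac{|w_k|^2}{(|t(E)-t_k|+h)^2},\qquad z\in\Omega,\ \bw\in\C^{p+n}.
\end{equation}
For $\e>0$, set
\[
\Psi:=\sqrt{\frac h{n\eta}}+\frac1{n\eta},\qquad\Omega_\e:=\Big\{z\in\Omega:\ \eta\ge n^{-1+\e},\ \ \chi n^{1/2}\Big(\Psi^2+\frac{\phi_n}{n\eta}\Big)\le n^{-\e/2}\Big\}.
\]

\begin{theorem}[{\cite[Theorems 3.6 and 3.8]{Yang}}]\label{thm_local}
Suppose that $\E x_{i\mu}=0$ and $\E x_{i\mu}^2=n^{-1}$, and fix $\e>0$. Uniformly in $z\in\Omega_\e$ and in deterministic unit vectors $\bw,\bw'\in\C^{p+n}$,
\begin{equation}\label{aniso}
|\ip{\bw}{(G-\Pi)\bw'}|+|m-m_c|\prec\phi_n+\Psi .
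\end{equation}
If moreover $E\ge\lambda_+$ and $n\eta\sqrt{\kappa+\eta}\ge n^\e$, then
\begin{equation}\label{aver}
n\eta\,|m-m_c|\prec n^{-\e/4}+\frac\eta{\kappa+\eta}+\frac1{n\eta\sqrt{\kappa+\eta}} .
\end{equation}
The value $\chi=0$ is also allowed if $|\E x_{i\mu}^3|\le n^{-2}$ for all $i,\mu$.
\end{theorem}

The paper \cite{Yang} is written for identically distributed entries. We use its theorem for independent entries, which is the form in which \cite[Section S.3]{DY} imports it. We also use the bound of \cite[Corollary 3.12 and Remark 3.13]{BvH}: a $p\times n$ matrix whose entries are independent, centered, of variance $\OO(n^{-1})$ and of size $\OO(n^{-c_\phi})$ has norm $\OO(1)$ with high probability.

These results extend to the nearly standardized entries of Assumption \ref{ass1}. Let $X^\circ$ be obtained by centering each entry of $X$ and rescaling it to variance $n^{-1}$, and let $G^\circ$ be the corresponding resolvent. Theorem \ref{thm_local} applies to $X^\circ$ with the same $\chi$, because a vanishing third moment becomes $\OO(n^{-3})$. The scaling factors are $1+\OO(n^{-1-\tau})$ and $\|\E X\|\lesssim n^{-1-\tau}$. The norm bound therefore gives $\|X\|\lesssim1$ and $\|X-X^\circ\|\lesssim n^{-1-\tau}$ with high probability. For $z\in\Omega_\e$ and a unit vector $\bw$, the spectral theorem gives
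\[
\|G\|\lesssim\eta^{-1},\qquad\|(G^\circ)^*\bw\|^2=\|G^\circ\bw\|^2\lesssim\eta^{-1}|\ip{\bw}{G^\circ\bw}|\prec\eta^{-1}.
\]
The resolvent identity now yields first $\|G\bw'\|\le2\|G^\circ\bw'\|$, and then $\ip{\bw}{(G-G^\circ)\bw'}\prec n^{-\tau}/(n\eta)$. The same bound holds for the change in $m$. So \eqref{aniso} and \eqref{aver} hold for $X$ when $\e\le\tau$.

Fix a deterministic $\bv\in\C^p$ and a small $\e>0$. Let $\cV$ be the span of $\bu_1,\dots,\bu_R,\bv$, let $\|T\|_\cV$ denote the norm of the compression of a matrix $T$ to $\cV$, and put
\[
\Lambda(z):=\|G(z)-\Pi(z)\|_\cV+|m(z)-m_c(z)| .
\]
We enlarge $C_0$ so that $\lambda_1,\tl_1\le C_0$ with high probability. Let $\Xi$ be the event that this holds, that
\begin{equation}\label{Lambda}
\Lambda(z)\le n^{\e/8}(\phi_n+\Psi(z))\qquad\text{for all }z\in\Omega_\e,
\end{equation}
and that \eqref{aver} holds on its whole domain with a factor $n^{\e/8}$. Since $\dim\cV\le R+1$ and $G,\Pi,m,m_c$ have derivatives $\OO(n^2)$ for $\eta\ge n^{-1}$, a union bound over a net shows that $\Xi$ holds with high probability. \emph{From now on we argue deterministically on $\Xi$, for large $n$.} As $\e$ is arbitrary, it suffices to prove each theorem up to a factor $n^{4\e}$.

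To absorb the powers of $n^\e$, define
\[
N:=n^{1-3\e},\qquad\varphi:=n^\e\phi_n,\qquad t_*:=\varphi+N^{-1/3},\qquad\omega(t):=\varphi+\frac1{\sqrt{N(t+t_*)}}\quad(t\ge0).
\]
The function $\omega$ is decreasing, $\omega\le t_*$, $\omega(t/2)\le2\omega(t)$, and $\omega(t)\sim t_*$ for $t\lesssim t_*$. A point $z\in\Omega$ belongs to $\Omega_\e$ as soon as
\begin{equation}\label{suff}
\eta\gtrsim N^{-1}+\chi N^{-1/2}\Big(h+\phi_n+\frac1{n\eta}\Big).
\end{equation}
We call $z\in\Omega$ \emph{admissible} if $\eta\ge\eta_*(E)$, where
\[
\eta_*(E):=\begin{cases}\omega(t(E))\,(t(E)+t_*),&E\ge\lambda_+-t_*^2,\\ N^{-1}\kappa^{-1/2}+\chi N^{-1/2}\kappa^{1/2},&E<\lambda_+-t_*^2.\end{cases}
\]

\begin{lemma}\label{lem_adm}
If $z\in\Omega$ and $\eta\sim\eta_*(E)$, then
\begin{align}
h&\sim\omega(t(E)),&\eta h&\lesssim N^{-1}+\varphi^2(\varphi+t(E)),&&\text{if }E\ge\lambda_+-t_*^2,\label{scale1}\\
h&\sim\sqrt\kappa,&\eta h&\sim N^{-1}+\chi N^{-1/2}\kappa,&&\text{if }E<\lambda_+-t_*^2.\label{scale2}
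\end{align}
Every admissible $z$ lies in $\Omega_\e$, and $\Lambda(z)=\oo(h(z))$ uniformly in such $z$.
\end{lemma}

\begin{proof}
Write $t=t(E)$. In the first case $t_*^2\lesssim\eta_*\le t_*(t+t_*)$, so $\kappa+\eta\sim(t+t_*)^2$ and $h\sim\omega(t)$. Hence $\eta h\sim N^{-1}+\varphi^2(t+t_*)$, and \eqref{scale1} follows from $\varphi^2N^{-1/3}\le\varphi^3+N^{-1}$. In the second case $\eta_*\le2\kappa$, which gives \eqref{scale2}. In both cases, at $\eta=\eta_*(E)$,
\[
h\gtrsim\varphi,\qquad N\eta h\gtrsim1,\qquad\eta/h\gtrsim\chi N^{-1/2}.
\]
These inequalities persist for larger $\eta$, because $h$ and $\eta/h$ increase with $\eta$. They imply $\phi_n+\Psi\lesssim n^{-\e}h$ and \eqref{suff}. Now apply \eqref{Lambda}.
\end{proof}

Only a rough form of rigidity is needed for $\cQ_1$. Put $\hk_j:=\kappa_j+t_*^2$.

\begin{lemma}\label{lem_rigid}
We have $\lambda_1\le\lambda_++t_*^2$. There is a constant $c_1>0$ such that, for $j\le3c_1n$,
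\begin{equation}\label{rigid}
\lambda_j\ge\lambda_+-c_0/2,\qquad|\lambda_j-\lambda_+|+t_*^2\sim\hk_j .
\end{equation}
If $j\le2c_1n$ and $\hk_j\ge n^\e\varphi^2$, then
\begin{equation}\label{gap}
\lambda_j-\lambda_{j+1}\lesssim N^{-1}\hk_j^{-1/2}+\chi N^{-1/2}\hk_j^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $E:=\lambda_1>\lambda_++t_*^2$, and take $\eta:=n^{-1/2-\e/2}\kappa^{1/4}$. Since $\kappa\ge n^{-2/3+2\e}$,
\[
n\eta h\le n^{-\e},\qquad n\eta\sqrt\kappa\ge n^\e,\qquad n^{-2/3}\le\eta\le n^{-2\e}\kappa .
\]
Condition \eqref{suff} holds, since $h+\phi_n+(n\eta)^{-1}\lesssim t_*\le n^{-2\e}t_*^{1/2}\le N^{1/2}\eta$ for small $\e$. So \eqref{aver} gives $p\eta\im m(z)=\oo(1)$. But the eigenvalue $\lambda_1$ alone contributes $1$ to this quantity, a contradiction.

Next, $\im m\sim h$ at admissible points, by Lemma \ref{lem_adm}. Let $z$ be admissible with $E\le\lambda_+$, let $1\le K\le\eta^{-1}$, and let $W$ be the number of $j$ with $|\lambda_j-E|\le K\eta$. Comparing Poisson kernels gives
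\[
\im m(z)-\frac2K\im m(E+\ii K\eta)\le\frac W{p\eta}\le2K\im m(E+\ii K\eta).
\]
As $h(E+\ii K\eta)\le\sqrt K\,h(z)$, we can fix a large constant $K$ for which $W\sim n\eta h(z)$.

Taking $E=\lambda_+$ shows that $\#\{j:\lambda_j\ge\lambda_+-y\}\sim ny^{3/2}$ for $Kt_*^2\le y\le1$. Choose $y$ to be a large multiple of $\hk_j$, and then, if $\kappa_j/t_*^2$ is large, a small multiple of $\kappa_j$. This proves \eqref{rigid} for small $c_1$.

For \eqref{gap}, let $C$ be a large constant. If $\hk_j\le Ct_*^2$, the hypothesis forces $t_*\sim N^{-1/3}$, and \eqref{gap} follows from \eqref{rigid}. Otherwise the midpoint $E$ of $[\lambda_{j+1},\lambda_j]$ satisfies $t_*^2<\lambda_+-E\sim\hk_j$. Since $W>0$ at $E+\ii\eta_*(E)$, we get $\lambda_j-\lambda_{j+1}\le2K\eta_*(E)$.
\end{proof}

\subsection{Local law for the spiked model}

Let $\bU:=(\bu_1,\dots,\bu_R)$ and
\[
\cD:=\diag\Big(\frac{d_k}{1+d_k}\Big),\qquad P:=\Big(1+\sum_kd_k\bu_k\bu_k^*\Big)^{1/2},\qquad J:=z(1-P^{-2})=z\bU\cD\bU^* .
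\]
Since $\wt\cH=P\cH P$ and $\wt A\oplus\wt B=P(A\oplus B)P$, the spikes change $G^{-1}$ and $\Pi^{-1}$ in the same way:
\begin{equation}\label{conj}
P^{-1}(z^{1/2}\wt\cH-z)P^{-1}=G^{-1}+J,\qquad P^{-1}\wt\Pi^{-1}P^{-1}=\Pi^{-1}+J .
\end{equation}

\begin{proposition}\label{prop_spiked}
For admissible $z$ and $\bw\in\cV\cap\C^p$,
\begin{equation}\label{spikedlaw}
|\ip{\bw}{(\wt G-\wt\Pi)\bw}|\lesssim\Lambda\,\|\wt\Pi\bw\|^2,
\end{equation}
and
\begin{equation}\label{window}
\sum_{j:\,|\tl_j-E|\le\eta}|\ip{\bw}{\txi_j}|^2\lesssim\eta h\Big(\|\bw_\perp\|^2+\sum_{k\in\cO}\frac{|w_k|^2}{(|t(E)-t_k|+h)^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $\widehat G:=P\wt GP$, $\widehat\Pi:=P\wt\Pi P$ and $F:=\Pi^{-1}\widehat\Pi$. The matrices $P,J,\Pi,\wt\Pi,F$ are diagonal in the eigenbasis of $A\oplus B$, and $F=P=1$ on the orthogonal complement of the $\bu_k$. In particular $F$, $F^*$ and $P^{-1}$ preserve $\cV$. By \eqref{conj}, we have $F=1-\widehat\Pi J$ and
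\[
\widehat G-\widehat\Pi=\widehat G(\Pi^{-1}-G^{-1})\widehat\Pi=(1-\widehat GJ)(G-\Pi)F=\big(F-(\widehat G-\widehat\Pi)J\big)(G-\Pi)F .
\]
Thus $T:=F^{-1}(\widehat G-\widehat\Pi)F^{-1}$ satisfies
\[
T=(G-\Pi)-T\,FJ\,(G-\Pi).
\]
The matrix $FJ$ is a combination of the $\bu_k\bu_k^*$, and $\|FJ\|\lesssim\|\wt\Pi\|\lesssim h^{-1}$ by \eqref{Pinorm}. Hence $\|T\|_\cV\le\Lambda+\OO(\Lambda/h)\|T\|_\cV$, and Lemma \ref{lem_adm} gives $\|T\|_\cV\le2\Lambda$. This proves \eqref{spikedlaw}, because $\wt G-\wt\Pi=P^{-1}FTFP^{-1}$ and $\|F^*P^{-1}\bw\|=\|FP^{-1}\bw\|\lesssim\|\wt\Pi\bw\|$.

Each eigenvalue of $\wt\Pi$ has the form $-1/\zeta$, where $\zeta=z(1+\sigma f(z))$ with $0\le\sigma\le\tau^{-1}$ and $f\in\{m_{1c},m_{2c}\}$. Its imaginary part is $|\zeta|^{-2}\im\zeta\lesssim|\zeta|^{-2}h$. Together with \eqref{spikedlaw}, this gives
\[
\sum_j\frac{\eta\,|\ip{\bw}{\txi_j}|^2}{(\tl_j-E)^2+\eta^2}=\im\ip{\bw}{\wt G\bw}\lesssim h\|\wt\Pi\bw\|^2 ,
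\]
and \eqref{window} follows from \eqref{Pinorm}.
\end{proof}

\section{Outlier eigenvalues}\label{sec_val}

Let $\fn(E)$ and $\wt\fn(E)$ be the numbers of eigenvalues of $\cQ_1$ and $\wt\cQ_1$ in $(E,\infty)$.

\begin{lemma}\label{lem_inertia}
If $E>0$ is not an eigenvalue of $\cQ_1$, then $\wt\fn(E)-\fn(E)$ is the number of negative eigenvalues of the $R\times R$ matrix $M(E):=\cD^{-1}+E\,\bU^*G(E)\bU$. In particular, with $\lambda_j:=\infty$ for $j\le0$,
\begin{equation}\label{interlace}
\lambda_j\le\tl_j\le\lambda_{j-R}.
\end{equation}
\end{lemma}

\begin{proof}
At $z=E$ the matrix $G^{-1}$ has $\fn(E)$ positive eigenvalues. By \eqref{conj}, the matrix $G^{-1}+J$ has $\wt\fn(E)$. Taking the two Schur complements, as in Haynsworth's inertia formula \cite{Hay}, shows that
\[
\begin{pmatrix}G^{-1}&\bU\\\bU^*&-(E\cD)^{-1}\end{pmatrix}
\]
is congruent both to $(G^{-1}+J)\oplus(-(E\cD)^{-1})$ and to $G^{-1}\oplus(-M(E)/E)$. Comparing the numbers of positive eigenvalues proves the first claim. So $0\le\wt\fn-\fn\le R$ at all but finitely many $E>0$, which is \eqref{interlace}.
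\end{proof}

\begin{lemma}\label{lem_count}
Let $z\in\Omega$, and suppose that $|\lambda_j-E|\ge\eta$ for all $j$. Then, with $e:=C(h(z)+\Lambda(z))$ for a large constant $C$,
\[
\#\{k:t_k>t(E)+e\}\le\wt\fn(E)-\fn(E)\le\#\{k:t_k>t(E)-e\}.
\]
\end{lemma}

\begin{proof}
Let $L$ be the real diagonal matrix with entries $-E^{-1/2}(1+\sigma_k\fm_k(E_+))^{-1}$. By \eqref{det1},
\begin{equation}\label{Lapprox}
\bU^*(\cH-z^{1/2})^{-1}\bU=z^{1/2}\,\bU^*G(z)\bU=L+\OO(h+\Lambda).
\end{equation}
In particular, the imaginary part of this matrix is $\OO(h+\Lambda)$. Every eigenvalue $y$ of $\cH$ is $0$ or $\pm\lambda_j^{1/2}$, so $|y-E^{1/2}|\gtrsim\eta$. Since $|z^{1/2}-E^{1/2}|\sim\im z^{1/2}\sim\eta$, it follows that
\[
\Big|\frac1{y-E^{1/2}}-\frac1{y-z^{1/2}}\Big|\lesssim\im\frac1{y-z^{1/2}} .
\]
By the spectral theorem and \eqref{Lapprox}, we conclude that $E^{1/2}\,\bU^*G(E)\bU=L+\OO(h+\Lambda)$. Therefore
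\[
M(E)=\diag\Big(\frac{1+\ts_k\fm_k(E_+)}{d_k(1+\sigma_k\fm_k(E_+))}\Big)+\OO(h+\Lambda).
\]
By \eqref{det1} and Assumption \ref{ass2}, the $k$th entry of the diagonal matrix is $a_k(t(E)-t_k)$ with $0<a_k\sim1$. So, as a quadratic form, $M(E)$ lies between the two matrices $\diag(a_k(t(E)-t_k\pm e))$. Now apply the min-max principle and Lemma \ref{lem_inertia}.
\end{proof}

\subsection{Outlier locations}

\begin{proof}[Proof of Theorem \ref{thm_val}]
Let $E=\lambda_++t^2\le C_0$ with $t\ge2t_*$. By Lemma \ref{lem_rigid}, $E-\lambda_1\ge t^2-t_*^2\ge\eta_*(E)$. Lemmas \ref{lem_adm} and \ref{lem_count}, applied at $E+\ii\eta_*(E)$, give a constant $C$ such that
\begin{equation}\label{count}
\#\{k:t_k>t+C\omega(t)\}\le\wt\fn(\lambda_++t^2)\le\#\{k:t_k>t-C\omega(t)\}.
\end{equation}
Fix $l\in\cO$ and a large constant $K>2C$. The value $t=t_l+K\omega(t_l)$ is at least $2t_*$ and makes the right side of \eqref{count} at most $l-1$. Hence $t(\tl_l)\le t_l+K\omega(t_l)$. If $t_l\ge2Kt_*$, the value $t=t_l-K\omega(t_l)\ge t_l/2$ makes the left side at least $l$, so $t(\tl_l)\ge t_l-K\omega(t_l)$. If $t_l<2Kt_*$, then $t_l\lesssim\omega(t_l)$ and the trivial bound $t(\tl_l)\ge0$ suffices. In all cases, $|t(\tl_l)-t_l|\lesssim\omega(t_l)$.

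By \eqref{interlace} and \eqref{rigid}, $\tl_l\ge\lambda_+-\OO(t_*^2)$, so $\tl_l=\lambda_++t(\tl_l)^2+\OO(t_*^2)$. As $t_*^2\lesssim\eta_*(\theta_l)$, we obtain
\begin{equation}\label{loc}
|\tl_l-\theta_l|\lesssim\eta_*(\theta_l)\le\omega(t_l)t_l+t_*^2,\qquad l\in\cO .
\end{equation}
For $k\in\cO^+$ we have $t_k\sim\Delta_k^2\ge n^{-1/3}+\phi_n$, and thus
\begin{equation}\label{psi}
\omega(t_k)+t_*^2/t_k\lesssim n^{2\e}\psi_k .
\end{equation}
So \eqref{loc} gives $|\tl_k-\theta_k|\lesssim n^{2\e}\psi_k\Delta_k^2$, which is the first claim. The second claim is contained in
\begin{equation}\label{nonloc}
t(\tl_j)\lesssim t_*,\qquad|\tl_j-\lambda_+|+t_*^2\sim\hk_j\qquad(j\le c_1n,\ j\notin\cO^+).
\end{equation}
For $j\le R$ this follows from \eqref{loc}, since $t_j\lesssim t_*$. For $j>R$ it follows from \eqref{interlace} and Lemma \ref{lem_rigid}.
\end{proof}

\subsection{Eigenvalue sticking}

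\begin{proof}[Proof of Theorem \ref{thm_stick}]
Take $\e<c/3$ and put
\[
\eta:=\frac1{N\alpha_+}+\chi\big(N^{-3/4}+N^{-1/2}\hk_j^{1/2}\big)\lesssim n^{3\e}\Big(\frac1{n\alpha_+}+\chi\eta_j\Big).
\]
We show that $|\tl_{j+R^+}-\lambda_j|\lesssim n^{\e/2}\eta$.

\smallskip
\noindent\textbf{Case 1:} $\hk_j\le n^{-\e}\alpha_+^2$. Then $\alpha_+\ge t_*$, so $R^+=R$ and $\eta\le3\hk_j$. By \eqref{interlace}, $\lambda_{j+R}\le\tl_{j+R}\le\lambda_j$. Suppose that $\tl_{j+R}<\lambda_j-2R\eta$. Then $(\lambda_j-2R\eta,\lambda_j)$ contains at most $R-1$ eigenvalues of $\cQ_1$, so it contains a point $E$ at distance at least $\eta$ from all of the spectrum of $\cQ_1$. At $z=E+\ii\eta$ we have, by \eqref{rigid},
\[
t(E)+h+\phi_n\lesssim\hk_j^{1/2}\le n^{-\e/2}\alpha_+,\qquad(n\eta)^{-1}\le n^{-3\e}\alpha_+ .
\]
The choice of $\eta$ ensures \eqref{suff}, so \eqref{Lambda} gives $\Lambda=\oo(\alpha_+)$. Since $t_k\gtrsim\alpha_+$ for every $k$, Lemma \ref{lem_count} yields $\wt\fn(E)=\fn(E)+R\ge j+R$. This means $\tl_{j+R}>E$, a contradiction.

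\smallskip
\noindent\textbf{Case 2:} $\hk_j>n^{-\e}\alpha_+^2$. Then $\hk_j\ge n^{2\e}\varphi^2$, and \eqref{gap} gives $\lambda_i-\lambda_{i+1}\lesssim n^{\e/2}\eta$ for all $i\ge1$ with $|i-j|\le R$. If $j>R$ we are done, since $\lambda_j$ and $\tl_{j+R^+}$ both lie in $[\lambda_{j+R},\lambda_{j-R}]$. If $j\le R$, then $\hk_j\sim t_*^2$. This forces $t_*\sim N^{-1/3}$, and so $t_*^2\sim N^{-1}\hk_j^{-1/2}\le n^{\e/2}\eta$. Choose $i\le R^++1$ with $i\notin\cO^+$. Then $\lambda_{2R}\le\tl_{j+R^+}\le\tl_i$. By \eqref{rigid} and \eqref{nonloc}, both $\tl_{j+R^+}$ and $\lambda_j$ equal $\lambda_++\OO(t_*^2)$.
\end{proof}

\section{Outlier eigenvectors}\label{sec_out}

\subsection{Individual overlaps}

\begin{lemma}\label{lem_overlap}
For $l\in\cO$ and $\bw\in\cV\cap\C^p$,
\[
|\ip{\bw}{\txi_l}|^2\lesssim n^{3\e}\bigg[\phi_n^2\|\bw_\perp\|^2+\sum_{k:\,w_k\ne0}|w_k|^2\Big(\frac{\psi_k^2\Delta_k^2}{|t_l-t_k|^2}+\frac{\phi_n^2}{|t_l-t_k|+\phi_n}\Big)\bigg].
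\]
\end{lemma}

\begin{proof}
By \eqref{loc}, we can apply \eqref{window} with $E=\theta_l$ and $\eta$ a large constant multiple of $\eta_*(\theta_l)$. Using \eqref{scale1} and $\omega\ge\varphi$, we get
\[
|\ip{\bw}{\txi_l}|^2\lesssim\big(N^{-1}+\varphi^2(\varphi+t_l)\big)\Big(\|\bw_\perp\|^2+\sum_k\frac{|w_k|^2}{(|t_l-t_k|+\varphi)^2}\Big).
\]
The first factor is $\OO(n^{3\e}\phi_n^2)$, which gives the term with $\bw_\perp$. In the $k$th term, insert $\varphi+t_l\le t_k+(|t_l-t_k|+\varphi)$ and use $n^{-1}+\phi_n^2t_k\sim\psi_k^2\Delta_k^2$.
\end{proof}

\subsection{A sum rule}

We need the following form of Pleijel's formula \cite{Pl,ES}, and include its proof.

\begin{lemma}\label{lem_pleijel}
Let $\nu$ be a finite positive measure on $\mathbb R$ with Stieltjes transform $f$. Let $\Gamma$ be a path in $\C_+$ from $z_0$ to $z_1$, where $\re z_0<\re z_1$. Then
\[
\Big|\nu\big((\re z_0,\re z_1]\big)-\frac1\pi\im\int_\Gamma f(z)\,\dd z\Big|\lesssim|f(z_0)|\im z_0+|f(z_1)|\im z_1 .
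\]
\end{lemma}

\begin{proof}
For real $x$ and $z=E+\ii\eta$, let $\vartheta:=\arg(z-x)\in(0,\pi)$. Then
\[
\frac\eta{x-z}=-\sin\vartheta\cos\vartheta+\ii\sin^2\vartheta,\qquad\vartheta=\pi\mathbf 1(x>E)+\sin\vartheta\cos\vartheta+\OO(\sin^2\vartheta),
\]
the latter by Taylor expansion at $0$ and at $\pi$. Integrating in $x$ gives
\[
\int\arg(z-x)\,\nu(\dd x)=\pi\nu((E,\infty))-\eta\re f(z)+\OO(\eta\im f(z)).
\]
It remains to note that $\im\int_\Gamma(x-z)^{-1}\dd z=\arg(z_0-x)-\arg(z_1-x)$.
\end{proof}

\begin{proposition}\label{prop_sum}
If $\bw=\sum_{k\in\cO^+}w_k\bu_k$ belongs to $\C^p$, then
\[
\big|\ip{\bw}{\cP_\cO\bw}-\ip{\bw}{\cZ_\cO\bw}\big|\lesssim n^{2\e}\sum_k|w_k|^2\psi_k .
\]
\end{proposition}

\begin{proof}
The function $f:=\ip{\bw}{\wt G\bw}$ is the Stieltjes transform of the measure $\nu$ that gives mass $|\ip{\bw}{\txi_j}|^2$ to each $\tl_j$. The function
\[
f_c(z):=\ip{\bw}{\wt\Pi(z)\bw}=\sum_k\frac{|w_k|^2}{-z(1+\ts_k\fm_k(z))}
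\]
is also the Stieltjes transform of a finite positive measure $\nu_c$. Indeed, $\im f_c\ge0$ on $\C_+$ because $\im(z\fm_k(z))\ge0$, and $-zf_c(z)\to\|\bw\|^2$ as $z\to\infty$. On $(\lambda_+,\infty)$ the function $f_c$ is real and analytic apart from simple poles at the $\theta_k$. Their residues give
\[
\nu_c(I)=\ip{\bw}{\cZ_\cO\bw},\qquad I:=(\lambda_+,C_0].
\]

Let $\Gamma$ be the polygonal path through the points
\[
z_0:=\lambda_++\ii t_*^2,\qquad\lambda_++\ii,\qquad C_0+\ii,\qquad z_1:=C_0+\ii\eta_*(C_0).
\]
All of its points are admissible. On the first segment, $h=\sqrt\eta$ and $\Psi\lesssim n^{-1/2}\eta^{-1/4}$. On the other two, $|t(E)-t_k|+h\sim1$ and $\Psi\lesssim n^{-1/2}$. By \eqref{spikedlaw}, \eqref{Lambda} and \eqref{Pinorm},
\[
\int_\Gamma|f-f_c|\,|\dd z|\lesssim n^{\e/8}\sum_k|w_k|^2\Big(\phi_n+\int_0^1\frac{\phi_n+n^{-1/2}\eta^{-1/4}}{t_k^2+\eta}\,\dd\eta\Big)\lesssim n^\e\sum_k|w_k|^2\psi_k ,
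\]
since the inner integral is $\OO(\phi_n\log n+n^{-1/2}t_k^{-1/2})$.

At admissible points, \eqref{det2}, \eqref{spikedlaw} and $\Lambda\le h$ give $|f|+|f_c|\lesssim\sum_k|w_k|^2/(|t(E)-t_k|+h)$. As $\im z_1\lesssim n^{2\e}\phi_n$, it follows from \eqref{psi} that
\begin{equation}\label{ends}
\sum_{i=0,1}\big(|f(z_i)|+|f_c(z_i)|\big)\im z_i\lesssim\sum_k|w_k|^2\Big(\frac{t_*^2}{t_k}+n^{2\e}\phi_n\Big)\lesssim n^{2\e}\sum_k|w_k|^2\psi_k .
\end{equation}
Lemma \ref{lem_pleijel}, applied to $\nu$ and to $\nu_c$, now gives $|\nu(I)-\nu_c(I)|\lesssim n^{2\e}\sum_k|w_k|^2\psi_k$.

Finally, $\nu(I)$ and $\ip{\bw}{\cP_\cO\bw}$ differ only through indices $j\le R$ with $\tl_j\le\lambda_+$ and indices $j>R$ with $\tl_j>\lambda_+$. By \eqref{interlace} and Lemma \ref{lem_rigid}, all of these satisfy $|\tl_j-\lambda_+|\lesssim t_*^2$. Their total mass is therefore $\OO(t_*^2\im f(z_0))$, which is bounded in \eqref{ends}.
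\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_out}]
Write $\bv=\bw+\bw'$ with $\bw:=\sum_{k\in S}v_k\bu_k$. Both vectors lie in $\cV\cap\C^p$, and $\ip{\bw}{\cZ_\cO\bw}=\ip{\bv}{\cZ_S\bv}$. By \eqref{det2}, we have $|t_l-t_k|\gtrsim\delta_k(S)$ whenever exactly one of $k,l\in\cO$ belongs to $S$. So Lemma \ref{lem_overlap} and $\phi_n\le\psi_k$ give
\[
\sum_{l\in\cO\setminus S}|\ip{\bw}{\txi_l}|^2\lesssim n^{3\e}\Uin,\qquad\|\cP_S\bw'\|^2=\sum_{l\in S}|\ip{\bw'}{\txi_l}|^2\lesssim n^{3\e}\Uout .
\]
Inserting the first bound and Proposition \ref{prop_sum} into \eqref{idea}, we obtain
\[
\|\cP_S\bw\|^2=\ip{\bv}{\cZ_S\bv}+\OO(n^{3\e}\Uin).
\]
The theorem follows, because $\big|\|\cP_S\bv\|^2-\|\cP_S\bw\|^2\big|\le2\|\cP_S\bw\|\|\cP_S\bw'\|+\|\cP_S\bw'\|^2$ and $2\sqrt{\Uin\Uout}\le\Uin+\Uout$.
\end{proof}

\section{Non-outlier eigenvectors}\label{sec_non}

\begin{proof}[Proof of Theorem \ref{thm_non}]
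Take $E=\tl_j$ and $\eta=\eta_*(E)$. This point is admissible, since $\lambda_+-c_0\le\lambda_j\le E\le C_0$. By \eqref{nonloc}, \eqref{scale1} and \eqref{scale2},
\[
h^2\sim\hk_j,\qquad\eta h\lesssim t_*^3+\chi N^{-1/2}\hk_j\lesssim n^{3\e}\big(n^{-1}+\phi_n^3+\chi n^{-1/2}\kappa_j\big),
\]
where the last step uses $N^{-1/2}\le t_*$. Moreover $t(E)\lesssim t_*\lesssim h$, so
\[
(|t(E)-t_k|+h)^2\gtrsim t_k^2+h^2\gtrsim\Delta_k^4+\phi_n^2+\kappa_j .
\]
Substituting these bounds into \eqref{window} with $\bw=\bv$ completes the proof.
\end{proof}

\end{document}
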